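\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\EP}{E_{\mathrm{P_{II}}}}

\begin{document}

\title[Minimality of the Painlev\'e vortex]{Minimality and uniqueness of the vortex solution of the extended Painlev\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$, the system $\Delta y-x_1y-2|y|^2y=0$ has an equivariant vortex solution $y:\R^n\to\R^{n-1}$. It was constructed by Smyrnelis, who conjectured that it minimizes the energy under all compactly supported perturbations, and left its uniqueness open. We prove the conjecture for $n=3$, where $y$ is a vortex filament, and for $n\geq 8$. In every dimension, we prove that the vortex is unique and stable. The case $n=3$ is deduced from a planar theorem: a degree one vortex whose bounded profile $F$ satisfies $0<F'\leq F/r$ is a minimizer, whatever the radial potential. The conjecture remains open for $4\leq n\leq 7$.
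\end{abstract}

\maketitle

\section{The extended Painlev\'e P.D.E. and its vortex}\label{sec:1}

\subsection{The model}
We study the system
\begin{equation}\label{pain}
\Delta y-x_1y-2|y|^2y=0,\qquad x=(x_1,\ldots,x_n)\in\R^n,\quad y:\R^n\to\R^m.
\end{equation}
It arises in nematic liquid crystals, as the equation of the boundary layer between the illuminated part of a sample and the shadow (cf. \cite{CKS1}). Its energy is
\[
\EP(u,\Omega)=\int_\Omega\Big[\frac12|\nabla u|^2+H(x_1,u)\Big],\qquad H(x_1,u):=\frac12x_1|u|^2+\frac12|u|^4 .
\]
A solution $y$ is called \emph{minimal} if
\begin{equation}\label{minimal}
\EP(y,\supp\phi)\leq\EP(y+\phi,\supp\phi)
\end{equation}
for all $\phi\in C_0^\infty(\R^n;\R^m)$. It is called \emph{stable} if, for all such $\phi$,
\begin{equation}\label{secondvar}
Q(\phi):=\int_{\R^n}\big[|\nabla\phi|^2+(x_1+2|y|^2)|\phi|^2+4(y\cdot\phi)^2\big]\geq0 .
\end{equation}

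When $n=m=1$, \eqref{pain} is the second Painlev\'e O.D.E. We denote by $h$ its Hastings-McLeod solution \cite{HM}, which is positive and decreasing, tends to $0$ at $+\infty$, and satisfies $h(x_1)\sim\sqrt{|x_1|/2}$ at $-\infty$. When $n=2$ and $m=1$, a solution connecting $-h$ to $h$ was obtained in \cite{CKS2}, and Sourdis \cite{Sou} proved that it is minimal.

\subsection{The standard vortex solution}
From now on $n\geq3$, and we write
\[
N:=n-1,\qquad x=(x_1,z)\in\R\times\R^N,\qquad r:=|z|,\qquad e_z:=z/|z| .
\]
Let $\eta(z)=\eta_{\mathrm{rad}}(r)e_z$ be the standard vortex of the Ginzburg-Landau system $\Delta\eta=|\eta|^2\eta-\eta$ in $\R^N$. Its profile $\eta_{\mathrm{rad}}$ increases from $0$ to $1$. Our starting point is the main theorem of \cite{Smy}, which we recall in the form needed below.

\begin{theoremA}[Smyrnelis]
Equation \eqref{pain} has a solution $y\in C^\infty(\R^n;\R^{N})$ of the form $y(x)=f(x_1,r)e_z$, with $f\in C^\infty(\R^2)$ odd in $r$, such that
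\begin{itemize}
\item[(a)] $f>0$, $f_{x_1}<0$ and $f_r>0$ for $r>0$;
\item[(b)] $f(x_1,r)<h(x_1)$, and $f(x_1,r)\to h(x_1)$ as $r\to\infty$;
\item[(c)] $\sqrt{2/|x_1|}\,f\big(x_1,s/\sqrt{|x_1|}\big)\to\eta_{\mathrm{rad}}(s)$ as $x_1\to-\infty$, locally uniformly in $s$.
\end{itemize}
\end{theoremA}

The construction in \cite{Smy} gives \eqref{minimal} for $O(N)$-equivariant perturbations. It is conjectured there that \eqref{minimal} holds for all perturbations, and the uniqueness of the solution is stated as an open question.

\subsection{Minimality of Ginzburg-Landau vortices}
For the Ginzburg-Landau system the corresponding questions are settled. The vortex $\eta$ is minimal by the work of Mironescu \cite{Mir} for $N=2$, Millot and Pisante \cite{MP} for $N=3$, and Pisante \cite{Pis} for higher $N$. In a ball, the radial vortex is the unique minimizer for its boundary values. This is due to Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} for $N\geq7$, to Chen, Liu, Wei and Yang \cite{CLWY} for $N=2$, and to Ignat and Nguyen \cite{IN2} in the remaining dimensions. Vortex sheets in cylinders are studied in \cite{IR}, and stable solutions in the plane are classified in \cite{LZ}.

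These results do not apply to \eqref{pain}. Mironescu's argument, on which the later work in low dimensions builds, is a Pohozaev identity centered at a zero of the competitor. Here the zeros of a competitor form a curve, which may bend. Moreover, the restriction of $y$ to a hyperplane $x_1=\mathrm{Const.}$ is not a solution of the Ginzburg-Landau system, so the known inequalities cannot be integrated in $x_1$.

\subsection{Main results}
In the whole paper, $y=fe_z$ denotes the solution given by Theorem A.

\begin{theorem}\label{main}
Let $n\geq3$.
\begin{itemize}
\item[(i)] $y$ is the only solution of \eqref{pain} in $C^\infty(\R^n;\R^{n-1})$ of the form $g(x_1,r)e_z$ with $g>0$ for $r>0$. No growth or minimality assumption is needed.
\item[(ii)] If $n=3$ or $n\geq8$, then $y$ is minimal. More precisely, for every bounded open set $\Omega\subset\R^n$, $y$ is the unique minimizer of $\EP(\cdot,\Omega)$ in $y+(H^1_0\cap L^4)(\Omega;\R^{n-1})$.
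\item[(iii)] For every $n$, $y$ is stable. In addition, \eqref{minimal} holds for every $\phi\in C_0^\infty(\R^n;\R^{n-1})$ with zero mean on each sphere $\{x_1=\mathrm{Const.},\ r=\mathrm{Const.}\}$, and in particular for every $\phi$ which is odd in $z$.
\item[(iv)] Let $m\geq n$. The solution $(y,0):\R^n\to\R^m$ is minimal if $n\geq8$, and is not stable if $n\leq7$.
\end{itemize}
\end{theorem}

The main point is (ii) for $n=3$, the dimension of physical space. For $n\geq8$, minimality comes from convexity and Hardy's inequality, as in \cite{INSZ,IR}. Such an argument does not see the dimension of the target, so (iv) shows that it cannot succeed for $n\leq7$.

When $n=3$, we first remove the variable $x_1$. The translates of $y$ in the $z$ directions form a field of extremals in the sense of Weierstrass, an idea used for scalar equations in \cite{AAC}. This field reduces the problem to a family of planar problems, one for each $x_1$. Their potentials are defined implicitly through $y$, and we have no information on their convexity. We therefore need the following result, in which the potential is arbitrary.

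\begin{theorem}\label{planar}
Let $U(z)=F(|z|)e_z$ be a smooth map from $\R^2$ to $\R^2$. Assume that $F$ is bounded, that $F'(0)>0$, and that
\begin{equation}\label{hyp}
0<F'(r)\leq F(r)/r,\qquad\forall r>0 .
\end{equation}
Let $V$ be a radial $C^1$ function on the disc $B:=\{u\in\R^2:|u|<F(\infty)\}$ such that $\Delta U=\nabla V(U)$. Then
\[
\int_{\R^2}\Big[\frac12|\nabla u|^2+V(u)-\frac12|\nabla U|^2-V(U)\Big]\geq0
\]
for every $u\in C^\infty(\R^2;B)$ which coincides with $U$ outside a compact set.
\end{theorem}

The proof is a direct comparison, and does not use the minimality of $\eta$. We bound the energy from below by a superposition of energies of $\SF^1$-valued maps in perforated domains, each one supplemented with the perimeter of the holes. These are estimated by the growth and merging procedure of Jerrard \cite{Jer} and Sandier \cite{San}, performed with convex sets in place of balls so that no constant is lost. The perimeters are produced by the Modica-Mortola inequality (cf. \cite{Mod}). We measure the modulus of a competitor through $U^{-1}\circ u$, a change of unknown which is also used, for a different argument, in \cite{LZ}.

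\subsection{The remaining dimensions}
We do not prove that $y$ is minimal when $4\leq n\leq7$. In these dimensions we only obtain (i), (iii) and (iv). The reduction to hyperplanes (Lemmas \ref{lem:ab}--\ref{lem:field}) holds for all $n$, so the conjecture would follow from the analog of Theorem \ref{planar} in $\R^N$ for $3\leq N\leq6$. Our proof of Theorem \ref{planar} uses the degree on closed curves, and is confined to the plane.

\section{General results for planar vortices}\label{sec:2}

In this section we prove Theorem \ref{planar}. We write $D_L:=\{z\in\R^2:|z|<L\}$. The first lemma says that among holes of given perimeter, the disc saves the most energy.

\begin{lemma}\label{lem:growth}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$, so that $\lambda(r):=2\pi r\Phi(1/r)$ is nonincreasing, and assume that $\lambda(r)\to0$ as $r\to\infty$. Let $K\subset D_L$ be a nonempty compact region with smooth boundary of length $2\pi\rho$. If $\omega\in C^\infty(\R^2\setminus K;\SF^1)$ and $\omega=e_z$ for $|z|\geq L$, then
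\[
\int_{D_L\setminus K}\Phi(|\nabla\omega|)\geq\int_\rho^L\lambda(r)\dd r .
\]
\end{lemma}

\begin{proof}
A line which meets the convex hull of a connected set meets the set itself. By the Cauchy-Crofton formula, this has two consequences. First, the convex hull of a component of $K$ has perimeter at most the length of the boundary of that component. Second, if two compact convex sets intersect, the perimeter of the convex hull of their union is at most the sum of their perimeters. Replacing two such sets by this hull will be called \emph{merging}.

We start with the convex hulls of the components of $K$, and merge until the sets are pairwise disjoint. This gives a finite family of disjoint compact convex subsets of $D_L$ which covers $K$ and has total perimeter at most $2\pi\rho$.

For any finite family of disjoint compact convex sets covering $K$, the degrees of $\omega$ around the members add up to $1$. So we can choose a member $C$ around which the degree is not zero. We replace $C$ by $\{z:\operatorname{dist}(z,C)\leq\tau\}$ and let $\tau$ increase at unit speed, keeping the other members fixed, until another member is touched. Then we merge until the family is disjoint again, choose a new member with nonzero degree, and repeat. Each contact lowers the number of members. Hence there are finitely many stages, and the last one goes on forever.

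Let $t$ be the total time elapsed. At time $t$ all the members lie in $\overline{D_{L+t}}$, since this disc is convex. Their total perimeter is at most $2\pi(\rho+t)$, because the perimeter of the growing set increases at rate $2\pi$ and merging does not increase the total. Except at finitely many times, the boundary $\gamma_t$ of the growing set is a closed $C^1$ curve in $\R^2\setminus K$, of length $\ell\leq2\pi(\rho+t)$, on which $\omega$ has nonzero degree. Thus $\int_{\gamma_t}|\nabla\omega|\geq2\pi$, and Jensen's inequality gives
\[
\int_{\gamma_t}\Phi(|\nabla\omega|)\geq\ell\,\Phi(2\pi/\ell)=\lambda(\ell/2\pi)\geq\lambda(\rho+t).
\]
The regions swept during different stages are disjoint, and within a stage the curves $\gamma_t$ are level sets of a distance function. By the coarea formula,
\[
\int_{D_{L+t}\setminus K}\Phi(|\nabla\omega|)\geq\int_\rho^{\rho+t}\lambda,\qquad\forall t>0 .
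\]
The annulus $D_{L+t}\setminus D_L$ contributes exactly $\int_L^{L+t}\lambda$ to the left hand side. Therefore
\[
\int_{D_L\setminus K}\Phi(|\nabla\omega|)\geq\int_\rho^L\lambda-\int_{\rho+t}^{L+t}\lambda ,
\]
and the last integral tends to $0$ as $t\to\infty$.
\end{proof}

Next we associate with the profile $F$ a convex function $\Phi$ and a weight $M$. We set
\begin{equation}\label{defT}
a:=F',\qquad b:=\frac Fr,\qquad T(r):=\int_r^\infty\frac{b^2-a^2}{s}\dd s .
\end{equation}
The integral converges since $0<a\leq b\leq F(\infty)/r$.

\begin{lemma}\label{lem:weights}
Under the assumptions of Theorem \ref{planar}, there exist an increasing function $M\in C^1((0,\infty))$ with $M(0^+)=0$, and a function $\Phi$ as in Lemma \ref{lem:growth}, such that for all $r>0$ and $t\geq0$,
\begin{gather}
2\pi a(r)^2=M'(r)\lambda(r),\label{w1}\\
M(r)\Phi(t)\leq\frac12F(r)^2t^2+T(r)-\frac12b(r)^2,\quad\text{with equality if }t=1/r.\label{w2}
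\end{gather}
\end{lemma}

\begin{proof}
Since $b'=(a-b)/r$, we have
\[
b^2-T=\int_r^\infty\frac{(b-a)^2}{s}\dd s,\qquad T-\frac12b^2=\int_r^\infty\frac{a(b-a)}{s}\dd s .
\]
Hence $b^2/2\leq T\leq b^2$ by \eqref{hyp}. In terms of $p:=a/b=rF'/F\in(0,1]$, this reads
\begin{equation}\label{pbound}
p^2\leq a^2/T\leq2p^2 .
\end{equation}
We define
\[
M(r):=\exp\int_1^r\frac{a^2}{sT}\dd s,\qquad\Gamma:=\frac{F^2}{M},\qquad\Phi\Big(\frac1r\Big):=\frac{T(r)}{M(r)},\qquad\Phi(0):=0 .
\]
The function $M$ is increasing, and $M(0^+)=0$ by \eqref{pbound}, since $p(0^+)=1$. Identity \eqref{w1} is immediate. As $T\leq F(\infty)^2/r^2$, the function $\Phi$ is continuous at $0$ and $\lambda(r)\to0$ as $r\to\infty$. Moreover,
\[
\Big(\frac TM\Big)'=\frac{a^2-b^2}{rM}-\frac{a^2}{rM}=-\frac{\Gamma}{r^3},\qquad\text{that is,}\qquad\Phi'(t)=t\,\Gamma(1/t).
\]
We also have $r\Gamma'/\Gamma=2p-a^2/T$, so that \eqref{pbound} yields
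\[
0\leq2p-2p^2\leq\frac{r\Gamma'}{\Gamma}\leq2p-p^2\leq1 .
\]
By the upper bound, $\Gamma(r)/r$ is nonincreasing. Thus $\Phi'$ is nondecreasing and $\Phi$ is convex. By the lower bound, $\Gamma$ is nondecreasing, and therefore
\[
\Phi(t)-\Phi(1/r)=\int_{1/r}^t\tau\,\Gamma(1/\tau)\dd\tau\leq\frac12\Gamma(r)\Big(t^2-\frac1{r^2}\Big),\qquad\forall t\geq0 .
\]
Multiplying by $M(r)$ we obtain \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Let $v(r):=V(U(z))$ for $|z|=r$. The equation satisfied by $U$ gives
\[
v'=\Big(F''+\frac{F'}r-\frac F{r^2}\Big)F'=aa'+\frac{a(a-b)}r=\Big(T-\frac12b^2+\frac12a^2\Big)' .
\]
After adding a constant to $V$, we may assume that $v=T-\frac12b^2+\frac12a^2$. In particular, $V(0)\geq0$.

Given $u$, we set $R:=F^{-1}(|u|)$. On the open set $\{u\neq0\}$, the function $R$ and the map $\omega:=u/|u|$ are smooth, and
\[
|\nabla u|^2=a(R)^2|\nabla R|^2+F(R)^2|\nabla\omega|^2 .
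\]
Using \eqref{w2} and $\frac12(|\nabla R|^2+1)\geq|\nabla R|$, we find that on this set
\begin{equation}\label{pointwise}
\frac12|\nabla u|^2+V(u)\geq M(R)\Phi(|\nabla\omega|)+a(R)^2|\nabla R| .
\end{equation}
On $\{u=0\}$, the left hand side is nonnegative.

We fix $L$ so large that $u=U$ for $|z|\geq L$ and $R<L$ in $D_L$. Since $u$ has degree one on $\partial D_L$, it vanishes somewhere. By Sard's theorem, for almost every $s\in(0,L)$ the set $K_s:=\{R\leq s\}\subset D_L$ is a nonempty compact region with smooth boundary $\{R=s\}$. Let $2\pi\rho(s)$ be the length of this boundary. We integrate \eqref{pointwise}, writing $M(R)=\int_0^RM'$ in the first term, and using the coarea formula and \eqref{w1} in the second:
\begin{equation}\label{layers}
\int_{D_L}\Big[\frac12|\nabla u|^2+V(u)\Big]\geq\int_0^LM'(s)\Big[\int_{D_L\setminus K_s}\Phi(|\nabla\omega|)+\lambda(s)\rho(s)\Big]\dd s .
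\end{equation}
By Lemma \ref{lem:growth} and the monotonicity of $\lambda$, the bracket on the right is at least
\begin{equation}\label{tangent}
\int_{\rho(s)}^L\lambda+\lambda(s)\rho(s)\geq\int_s^L\lambda+\lambda(s)s .
\end{equation}
The resulting lower bound does not depend on $u$. When $u=U$, we have $R=|z|$, $|\nabla\omega|=1/R$ and $\rho(s)=s$, so equality holds in \eqref{pointwise}, \eqref{layers}, \eqref{tangent} and in Lemma \ref{lem:growth}. The lower bound is therefore the energy of $U$ in $D_L$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:3}

Let $\Sigma:=\{z=0\}$ be the axis. Functions of $(x_1,r)$ are regarded as functions on $\R^n$. We call $g$ a \emph{positive profile} if $g(x_1,r)e_z$ is a smooth solution of \eqref{pain} and $g>0$ for $r>0$. Such a function is locally Lipschitz in $\R^n$, vanishes on $\Sigma$, and satisfies
\begin{equation}\label{profile}
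\Delta g=\Big(\frac{N-1}{r^2}+x_1+2g^2\Big)g\qquad\text{in }\R^n\setminus\Sigma .
\end{equation}
Integrating by parts, we obtain for every Lipschitz map $\phi$ with compact support in $\R^n\setminus\Sigma$,
\begin{equation}\label{ground}
\int_{\R^n}\big[|\nabla\phi|^2+(x_1+2g^2)|\phi|^2\big]=\int_{\R^n}g^2\Big[|\nabla\zeta|^2-\frac{N-1}{r^2}|\zeta|^2\Big],\qquad\zeta:=\frac\phi g .
\end{equation}

We begin with a maximum principle, in the spirit of the uniqueness argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{lem:max}
Let $g$ be a positive profile. Let $\psi$ be locally Lipschitz in $\R^n$, smooth in $\R^n\setminus\Sigma$, and zero on $\Sigma$. Assume that $\psi\leq g+P$ for some polynomial $P\geq0$, and that
\begin{equation}\label{sub}
\Delta\psi\geq\Big(\frac{N-1}{r^2}+x_1+2g^2+f^2\Big)\psi\qquad\text{in }\{\psi>0\}.
\end{equation}
Then $\psi\leq0$.
\end{lemma}

\begin{proof}
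We first claim that there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{coer0}
\epsilon\Big(\frac{N-1}{r^2}+x_1\Big)+f^2\geq\epsilon\qquad\text{in }\R^n\setminus\Sigma .
\end{equation}
This is clear where $r^{-2}\geq1-x_1$. Elsewhere $x_1<1$, and $f(x_1,r)\geq f(x_1,(1-x_1)^{-1/2})$ by Theorem A (a). The function
\[
x_1\mapsto\frac{f(x_1,(1-x_1)^{-1/2})^2}{1-x_1}
\]
is continuous and positive on $(-\infty,1)$. It is at least $f(1,1)^2$ on $[0,1)$, and by Theorem A (c) it tends to $\eta_{\mathrm{rad}}(1)^2/2$ at $-\infty$. So it is bounded below by some $\epsilon\in(0,1)$, and \eqref{coer0} follows.

Let $\xi$ be a compactly supported Lipschitz function which vanishes on $\Sigma$. Since $\xi=O(r)$, we can cut it off near $\Sigma$ and deduce from \eqref{ground} that
\[
q(\xi):=\int_{\R^n}\Big[|\nabla\xi|^2+\Big(\frac{N-1}{r^2}+x_1+2g^2\Big)\xi^2\Big]\geq0 .
\]
Hence $q(\xi)\geq\epsilon q(\xi)$, and \eqref{coer0} gives
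\[
q(\xi)+\int_{\R^n}f^2\xi^2\geq\epsilon\int_{\R^n}(1+g^2)\xi^2 .
\]
Now let $\chi$ be Lipschitz with compact support. We multiply \eqref{sub} by $\chi^2\psi^+$ and integrate by parts. There is no contribution from $\Sigma$, as $\psi^+=O(r)$. Taking $\xi=\chi\psi^+$ above, we get
\begin{equation}\label{cacc}
\epsilon\int_{\R^n}(1+g^2)\chi^2(\psi^+)^2\leq\int_{\R^n}|\nabla\chi|^2(\psi^+)^2 .
\end{equation}
We choose $\chi=e^{-\delta|x|}\beta^2$, where $2\delta^2=\epsilon/4$, and $\beta$ is a cutoff function equal to $1$ for $|x|\leq l$, with $|\nabla\beta|\leq1/l$. Then
\[
|\nabla\chi|^2\leq\frac\epsilon4\chi^2+8l^{-2}e^{-2\delta|x|}\beta^2 .
\]
Since $\psi^+\leq g+P\leq(1+g^2)^{1/2}(1+P^2)^{1/2}$, Young's inequality yields
\[
8l^{-2}e^{-2\delta|x|}\beta^2(\psi^+)^2\leq\frac\epsilon2(1+g^2)\chi^2(\psi^+)^2+\frac{32}{\epsilon l^4}e^{-2\delta|x|}(1+P^2).
\]
Thus \eqref{cacc} gives $\int\chi^2(\psi^+)^2=O(l^{-4})$. Letting $l\to\infty$, we conclude that $\psi^+=0$.
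\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $g$ be a positive profile. By \eqref{profile}, the functions $\psi=\pm(g-f)$ satisfy
\[
\Delta\psi=\Big(\frac{N-1}{r^2}+x_1+2(g^2+gf+f^2)\Big)\psi ,
\]
and $\psi\leq g+h$, where $h$ has polynomial growth. Lemma \ref{lem:max} applies to both signs, so $g=f$.
\end{proof}

The same principle shows that the profile of $y$ satisfies \eqref{hyp} in every hyperplane. In accordance with \eqref{defT}, we set $a:=f_r$ and $b:=f/r$. These functions are smooth and even in $r$, and they agree on $\Sigma$. From \eqref{profile} we compute
\begin{equation}\label{ab}
\Delta a=(x_1+6f^2)a-\frac{2(N-1)}{r^2}(b-a),\qquad\Delta b=(x_1+2f^2)b+\frac2{r^2}(b-a).
\end{equation}

\begin{lemma}\label{lem:ab}
We have $0<a\leq b$ in $\R^n$.
\end{lemma}

\begin{proof}
Outside $\Sigma$, $a>0$ by Theorem A (a). On $\Sigma$, $a>0$ by Hopf's Lemma, applied to the component $fx_2/r$ of $y$ in the half-space $\{x_2>0\}$. By \eqref{ab}, the function $\psi:=a-b$ satisfies
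\[
\Delta\psi=\Big(\frac{2N}{r^2}+x_1+6f^2\Big)\psi+4f^2b ,
\]
so \eqref{sub} holds with $g=f$. Furthermore $\psi\leq|\nabla y|$, which has polynomial growth by the bound $|y|<h$ and interior elliptic estimates. Lemma \ref{lem:max} gives $\psi\leq0$.
\end{proof}

The next two lemmas reduce minimality to a problem in each hyperplane. We set
\[
\mathcal O:=\{(x_1,u)\in\R\times\R^N:|u|<h(x_1)\},
\]
and we call $u$ \emph{admissible} if $u-y\in C_0^\infty(\R^n;\R^N)$ and $|u(x)|<h(x_1)$ for all $x$.

\begin{lemma}\label{lem:trunc}
If \eqref{minimal} holds whenever $y+\phi$ is admissible, then $y$ is minimal.
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(\R^n;\R^N)$, and let $\Omega$ be an open ball containing $\supp\phi$. We use the splitting of Lassoued and Mironescu \cite{LM}. Since $h''=x_1h+2h^3$, every Lipschitz map $w$ equal to $y/h$ near $\partial\Omega$ satisfies
\[
\EP(hw,\Omega)=\frac12\int_\Omega\big[h^2|\nabla w|^2+h^4(1-|w|^2)^2\big]+C,
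\]
with $C$ independent of $w$. The projection of $w=(y+\phi)/h$ onto the closed unit ball does not increase either term. It does not change $w$ outside $\supp\phi$, because $|y|<h$. So there is a Lipschitz map $\tilde\phi$, supported in $\supp\phi$, with
\[
|y+\tilde\phi|\leq h,\qquad\EP(y+\tilde\phi,\Omega)\leq\EP(y+\phi,\Omega).
\]
For $0<\epsilon<1$ we have $|y+(1-\epsilon)\tilde\phi|\leq(1-\epsilon)h+\epsilon f<h$. This strict bound persists when $\tilde\phi$ is mollified at a small enough scale. Hence $y+\tilde\phi$ is a limit of admissible maps, both in $H^1(\Omega)$ and uniformly, and $\EP(y,\Omega)\leq\EP(y+\tilde\phi,\Omega)$.
\end{proof}

\begin{lemma}\label{lem:field}
There exist $S,V\in C^\infty(\mathcal O)$, radial with respect to $u$, such that
\begin{equation}\label{slice}
\Delta_zy=\nabla_uV(x_1,y)\qquad\text{in }\R^n,
\end{equation}
and such that for every admissible $u$ and every ball $\Omega\supset\supp(u-y)$,
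\begin{multline}\label{weier}
\EP(u,\Omega)-\EP(y,\Omega)=\frac12\int_{\R^n}|u_{x_1}-\nabla_uS(x_1,u)|^2\\
+\int_\R\int_{\R^N}\Big[\frac12|\nabla_zu|^2+V(x_1,u)-\frac12|\nabla_zy|^2-V(x_1,y)\Big]\dd z\dd x_1 .
\end{multline}
\end{lemma}

\begin{proof}
The eigenvalues of $D_zy$ are $a$ and $b$, which are positive. In view of Theorem A (b), the map $x\mapsto(x_1,y(x))$ is a diffeomorphism from $\R^n$ onto $\mathcal O$. So we can define a smooth map $X:\mathcal O\to\R^N$ by
\[
X(x_1,y(x)):=y_{x_1}(x).
\]
It has the form $X(x_1,u)=k(x_1,|u|)u/|u|$. Consequently $X=\nabla_uS$, where
\[
S(x_1,u):=\int_0^1X(x_1,tu)\cdot u\dd t
\]
is smooth and radial in $u$. We set
\[
V:=H-S_{x_1}-\frac12|\nabla_uS|^2 .
\]
Differentiating the identity $y_{x_1}=\nabla_uS(x_1,y)$ with respect to $x_1$, we get
\[
y_{x_1x_1}=\nabla_uS_{x_1}+D^2_uS\,\nabla_uS=\nabla_u(H-V)\qquad\text{at }(x_1,y).
\]
Since $\Delta y=\nabla_uH(x_1,y)$, this proves \eqref{slice}. Finally, every admissible $u$ satisfies
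\[
\frac12|u_{x_1}|^2+H(x_1,u)=\frac12|u_{x_1}-\nabla_uS(x_1,u)|^2+\frac{\partial}{\partial x_1}\big[S(x_1,u(x))\big]+V(x_1,u).
\]
We subtract the same identity for $y$, in which the first term on the right vanishes, and integrate. As $S(x_1,u)-S(x_1,y)$ has compact support, \eqref{weier} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) for $n=3$]
Fix $x_1$. By Lemma \ref{lem:ab}, Theorem A (b) and \eqref{slice}, Theorem \ref{planar} applies to $U=y(x_1,\cdot)$ and to the potential $V(x_1,\cdot)$, with $F(\infty)=h(x_1)$. Hence, for every admissible $u$, the inner integral in the second line of \eqref{weier} is nonnegative. By Lemma \ref{lem:trunc}, $y$ is minimal. By density, $y$ minimizes the energy in $y+H^1_0(\Omega;\R^2)$ for every bounded open set $\Omega$.

Let $u$ be another minimizer in this class, extended by $y$ outside $\Omega$. Then $u$ is also a minimizer in every ball containing $\overline\Omega$, so it is a weak solution of \eqref{pain} in $\R^3$. It is smooth by elliptic regularity, since $u\in L^6_{\mathrm{loc}}$. The difference $\phi=u-y$ has compact support and satisfies $|\Delta\phi|\leq C|\phi|$. By unique continuation, $\phi=0$.
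\end{proof}

The remaining statements concern quadratic forms. For $m\geq N$ we identify $y$ with $(y,0)\in\R^m$. For $\phi\in C_0^\infty(\R^n;\R^m)$, equation \eqref{pain} gives
\begin{equation}\label{expand}
\EP(y+\phi,\supp\phi)-\EP(y,\supp\phi)=\frac12Q_0(\phi)+\frac12\int_{\R^n}(2y\cdot\phi+|\phi|^2)^2,
\end{equation}
where
\[
Q_0(\phi):=\int_{\R^n}\big[|\nabla\phi|^2+(x_1+2f^2)|\phi|^2\big].
\]
The axis has codimension $N\geq2$. Hence $\phi$ can be approximated in $H^1$ by multiplying it by functions of $r$ which vanish near $0$. To bound $Q_0$ or $Q$ from below, we may therefore assume that $\supp\phi\cap\Sigma=\emptyset$, and use \eqref{ground} with $g=f$.

\begin{proof}[Proof of Theorem \ref{main} (ii) for $n\geq8$, and of (iv)]
Let $\kappa:=(N-2)/2$ and $\zeta:=\phi/f$. Expanding the square and integrating by parts in $r$, we have
\[
0\leq\int_{\R^n}f^2\Big|\zeta_r+\frac\kappa r\zeta\Big|^2=\int_{\R^n}\Big[f^2|\zeta_r|^2-\kappa^2\frac{f^2|\zeta|^2}{r^2}-2\kappa\frac{ff_r|\zeta|^2}{r}\Big].
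\]
Since $f_r>0$, \eqref{ground} yields
\[
Q_0(\phi)\geq\big(\kappa^2-(N-1)\big)\int_{\R^n}\frac{|\phi|^2}{r^2}.
\]
The constant is positive when $N\geq7$, that is, when $n\geq8$. In that case this inequality and \eqref{expand} extend by density to compactly supported maps in $H^1\cap L^4$. They show that for every $m\geq N$, the energy of $y+\phi$ is strictly larger than that of $y$ unless $\phi=0$.

Now let $2\leq N\leq6$ and $m\geq n$. Then $N-1$ exceeds the best Hardy constant $\kappa^2$ of $\R^N$. Multiplying a suitable function of $r$ by a slowly varying function of $x_1$, we find $\zeta\in C_0^\infty(\R^n\setminus\Sigma)$ with
\[
I:=\int_{\R^n}\Big[|\nabla\zeta|^2-\frac{N-1}{r^2}\zeta^2\Big]<0 .
\]
Let $e\in\R^m$ be a unit vector orthogonal to $\R^N$, and let $\phi_l(x):=f(x_1,r)\zeta(x_1+l,z)e$. By Theorem A, $f/h\to1$ as $x_1\to-\infty$, uniformly for $r$ bounded away from $0$. So $2f^2/l\to1$ uniformly on $\supp\phi_l$ as $l\to\infty$. Since $y\cdot\phi_l=0$, \eqref{ground} gives
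\[
Q(\phi_l)=Q_0(\phi_l)=\frac l2\,(I+o(1)),
\]
which is negative for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Assume first that $\phi$ has zero mean on each sphere. Then so does $\zeta=\phi/f$, and this property is preserved by the cutoff near $\Sigma$. The first nonzero eigenvalue of $-\Delta_{\SF^{N-1}}$ is $N-1$, so \eqref{ground} gives $Q_0(\phi)\geq0$. By \eqref{expand}, \eqref{minimal} holds for $\phi$.

For stability we adapt the argument known for Ginzburg-Landau vortices (cf. \cite{DFK,IN1}). Let $\mathcal E\subset L^2(\SF^{N-1};\R^N)$ be the space of the maps
\[
\theta\mapsto(A\cdot\theta)\theta+B-(B\cdot\theta)\theta,\qquad A,B\in\R^N .
\]
It is spanned by the constants and by the maps $(C\cdot\theta)\theta-C/N$, $C\in\R^N$, whose components are spherical harmonics of eigenvalue $2N$. Thus $\mathcal E$ is invariant under $\Delta_{\SF^{N-1}}$. It is also invariant under multiplication by $\theta\otimes\theta$.

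Let $\phi\in C_0^\infty(\R^n\setminus\Sigma;\R^N)$. On each sphere we decompose $\phi=\phi_1+\phi_2$, with $\phi_1\in\mathcal E$ and $\phi_2\perp\mathcal E$. By the invariance properties of $\mathcal E$, we have $Q(\phi)=Q(\phi_1)+Q(\phi_2)$. The map $\phi_2$ has zero mean on each sphere, hence $Q(\phi_2)\geq Q_0(\phi_2)\geq0$.

Let $A(x_1,r)$ and $B(x_1,r)$ be the coefficients of $\phi_1$. Averaging over spheres, we obtain
\begin{multline*}
NQ(\phi_1)=\int_{\R^n}\Big[|\nabla A|^2+(x_1+6f^2)|A|^2\\
+(N-1)\big(|\nabla B|^2+(x_1+2f^2)|B|^2\big)+\frac{2(N-1)}{r^2}|A-B|^2\Big].
\end{multline*}
We integrate by parts as in \eqref{ground}, using the positive functions $a$, $b$ and the equations \eqref{ab}. This gives
\[
NQ(\phi_1)=\int_{\R^n}\Big[a^2\Big|\nabla\frac Aa\Big|^2+(N-1)b^2\Big|\nabla\frac Bb\Big|^2+\frac{2(N-1)ab}{r^2}\Big|\frac Aa-\frac Bb\Big|^2\Big]\geq0 .
\]
Therefore $y$ is stable, and the proof of Theorem \ref{main} is complete.
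\end{proof}

\end{document}
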